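\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Problem}{\bf Problem}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{\bf\normalsize A RIGHT QUASI-DUO RING WHICH IS NOT LEFT QUASI-DUO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any field of characteristic zero we construct a left primitive right Ore domain which is not a division ring and in which every maximal right ideal is two-sided. Thus the quasi-duo property is not left-right symmetric. This settles a question of Lam and Dugas.
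\end{abstract}

\section*{\bf\normalsize INTRODUCTION}

Yu studied in \cite{Yu} the rings whose maximal right (left) ideals are all two-sided, called right (left) quasi-duo rings. They include commutative rings, local rings and right (left) duo rings. For the duo property the two sides behave differently. Marks \cite{Marks} proved that a left duo Ore extension is commutative, whereas Matczuk \cite{Mat} found noncommutative Ore extensions which are right duo. His rings are, however, quasi-duo on both sides \cite[Theorem 4.8]{Mat}.

Lam and Dugas \cite[Question 7.7]{LD} asked whether there is any right quasi-duo ring which is not left quasi-duo. Such a ring must have a factor which is left but not right primitive, and the classical rings primitive on one side only \cite{Be,Ja} come from skew polynomial rings. Leroy, Matczuk and Puczy{\l}owski \cite{LMP} showed that $B[x;\sigma]$ cannot be quasi-duo on just one side unless $B$ already is. They also proved that the property is symmetric for polynomial rings and skew Laurent polynomial rings. Bien and \"Oinert \cite{BO} did the same for differential polynomial rings.

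We prove that the symmetry fails in general. By Theorem \ref{main}, every free algebra $F$ over a field of characteristic zero is contained in a right quasi-duo, right Ore domain $R$ which is left primitive and is not a division ring. Moreover $R$ is free as a right $F$-module. So all right primitive factors of $R$ are division rings, and yet every left $F$-module embeds in a left $R$-module.

To make a ring right quasi-duo, it suffices to adjoin a solution of $xu+zv=1$ whenever $Rx+Rz=R$. The difficulty is to do this repeatedly without destroying left ideals. Over a local ring the equation is always solvable. If $R$ is an intersection of local subrings of a division ring, we glue the local solutions by means of a new indeterminate $t$. The gluing maps are translations $t\mapsto t-1$. They do not change leading forms, and this keeps the left ideals under control. Most of the work goes into showing that the new ring is again an intersection of local rings.

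Section \ref{prelim} collects the facts we need from Cohn's theory of free ideal rings.

In Section \ref{solving} we prepare an auxiliary division ring over which linear matrices can be made singular. The twisted series and the successive approximation used there go back to Makar-Limanov's algebraically closed skew field \cite{ML}; see also Kolesnikov \cite{K1,K2}. To pass from one polynomial to a matrix we use the Dieudonn\'e determinant and a regularity lemma modelled on a theorem of Sato and Kashiwara \cite{SK}.

In Section \ref{local} we deduce that certain subrings of tensor rings over free fields are intersections of local rings. Section \ref{construction} contains the gluing, the main theorem and examples, among them an Ore extension which is quasi-duo on one side only.

\section{\bf\normalsize PRELIMINARIES}\label{prelim}

Rings have an identity, which is shared by subrings and preserved by homomorphisms. A nonzero ring is local if, for each of its elements $r$, either $r$ or $1-r$ is a unit. Equivalently, the nonunits form an ideal.

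We will use one half of a criterion from \cite{LD}.

\begin{lemma}\label{criterion}
Suppose that $Rx+Rz=R$ implies $xR+zR=R$, for all $x,z\in R$. Then $R$ is right quasi-duo.
\end{lemma}
\begin{proof}
Let $M$ be a maximal right ideal and $y\in R$. If $yM\not\subseteq M$, then $1=yx+z$ for some $x,z\in M$. This gives $R=xR+zR\subseteq M$, a contradiction.
\end{proof}

Let $D$ be a division algebra over a field $Z$ and let $T$ be a set of indeterminates. The tensor ring $P=D_Z\langle T\rangle$ is the coproduct of the $Z$-algebras $D$ and $Z\langle T\rangle$. It is a graded domain:
\begin{equation}\label{grading}
P=\bigoplus_{j\geq 0}W^jD,\qquad W=\bigoplus_{t\in T}Dt,\qquad W^jD\simeq W^{\otimes j}\otimes D .
\end{equation}
Here $W^0=Z$, tensor products are over $Z$, and the isomorphism is given by multiplication. The leading form of a nonzero element is its nonzero homogeneous component of highest degree. Arbitrary elements of a $Z$-algebra containing $D$ can be substituted for the indeterminates.

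An $n\times n$ matrix is full if it is not the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. A square matrix which becomes invertible under some homomorphism to a division ring is full.

The ring $P$ is a free ideal ring. Statements (1)--(4) below are standard properties of such rings, see \cite[Chapters 2, 3 and 7]{C2}. Statement (5) is Cohn's specialization lemma \cite[Section 6.2]{C1}.

\begin{theorem}\label{Cohn}
Let $P=D_Z\langle T\rangle$. Then:
\begin{enumerate}
\item Submodules of free $P$-modules are free.
\item If $GH=0$, where $G$ has $n$ columns, then there are $Q\in GL_n(P)$ and $0\leq i\leq n$ such that the last $n-i$ columns of $GQ$ and the first $i$ rows of $Q^{-1}H$ are zero.
\item The factorizations of a given full matrix into noninvertible square matrices have bounded length.
\item $P$ is contained in a division ring $U$, its universal field of fractions, over which every full matrix is invertible. Each element of $U$ has the form $pA^{-1}q$, for a row $p$, a full matrix $A$ and a column $q$ over $P$. A homomorphism from $P$ to a division ring which inverts all full matrices extends to $U$.
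\item Suppose that $Z$ is the center of $D$ and that both $Z$ and $\dim_ZD$ are infinite. Then every full matrix over $P$ becomes invertible under some substitution of elements of $D$ for the indeterminates.
\end{enumerate}
\end{theorem}

The next lemma is a version of the uniqueness of reduced denominators in Cohn's theory. We prove it in the form we need.

\begin{lemma}\label{denominator}
Every $d\in U$ has a representation $d=pA^{-1}q$ with the following property. If also $d=p'B^{-1}q'$, and $\om$ is a homomorphism from $P$ to a division ring such that $\om(B)$ is invertible, then $\om(A)$ is invertible.
\end{lemma}
\begin{proof}
Start with any representation. A square common left factor of $A$ and $q$ can be cancelled, and so can a square common right factor of $A$ and $p$. By Theorem \ref{Cohn}(3), we may assume that all such factors are invertible over $P$.

Let $A$ and $B$ have sizes $n$ and $m$. As $pA^{-1}q=p'B^{-1}q'$, the matrix on the left below is singular over $U$. So it is not full, and
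$$\begin{pmatrix}A&0&q\\0&B&q'\\p&-p'&0\end{pmatrix}
=\begin{pmatrix}G_1\\G_2\\G_3\end{pmatrix}
\begin{pmatrix}H_1&H_2&H_3\end{pmatrix},$$
where the $G_i$ have $n+m$ columns. The square matrices $G=\binom{G_1}{G_2}$ and $H=(H_1\ H_2)$ satisfy $GH=A\oplus B$, so both are invertible over $U$.

Apply Theorem \ref{Cohn}(2) to $G_1H_2=0$. Comparing ranks over $U$ gives $i=n$. Hence
$$GQ=\begin{pmatrix}C&0\\ *&C'\end{pmatrix},\qquad Q^{-1}H=\begin{pmatrix}*&0\\ *&C''\end{pmatrix},$$
with square $C,C',C''$ and $B=C'C''$. The matrix $C$ is a left factor of $G_1$, hence of $A$ and $q$, so it is invertible. Since $\om(C')$ is invertible, so is $\om(G)$.

In the same way $G_2H_1=0$ gives an invertible $Q'$ and square $E,E',E''$ with
$$G_2Q'=\begin{pmatrix}E'&0\end{pmatrix},\qquad Q'^{-1}H=\begin{pmatrix}0&E''\\E&*\end{pmatrix},\qquad B=E'E''.$$
Now $E$ is a right factor of $H_1$, hence of $A$ and $p$, so it is invertible. Thus $\om(H)$ is invertible, and so is $\om(A)\oplus\om(B)=\om(G)\om(H)$.
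\end{proof}

\section{\bf\normalsize MAKING LINEAR MATRICES SINGULAR}\label{solving}

A linear matrix over a division ring $\Delta$ is a square matrix $L(y)$, in variables $y=(y_1,\ldots,y_m)$, whose entries are finite sums of terms $by_jc$ with $b,c\in\Delta$. We need the following variant of Cohn's condition on singular eigenvalues (cf.\ \cite[Chapter 8]{C1}, \cite{K2}).

\begin{definition}
A division ring $\Delta$ has property (E) if the following holds for every linear matrix $L$ over $\Delta$: if $I-L(y)$ is invertible for all $y\in\Delta^m$, then $L(y)$ is nilpotent for all $y\in\Delta^m$.
\end{definition}

An $n\times n$ matrix over a division ring is nilpotent iff its $n$-th power is zero. Hence (E) is expressed by first order sentences, and it passes to ultrapowers.

Fix a field $k$ of characteristic zero. A differential ring will mean a commutative $\Q$-algebra with two commuting derivations $\pa_1,\pa_2$. Its constants are the elements killed by both. For a differential field $K$ and $u=(u_1,\ldots,u_m)$, let $K\{u\}$ be the differential ring of polynomials over $K$ in the variables $\theta u_j$, where $\theta=\pa_1^a\pa_2^b$. Degree and homogeneity in $K\{u\}$ refer to the total degree in these variables. The following fact is classical, cf.\ \cite[Chapter IV]{Kol}.

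\begin{lemma}\label{zeros}
The field $k(\xi_1,\xi_2)$, with $\pa_i=\pa/\pa\xi_i$, is contained in a differential field $K$ such that, for every $m$, each $f\in K\{u\}$ of positive degree has a zero in $K^m$.
\end{lemma}
\begin{proof}
By the usual chain argument, it suffices to find a zero of one irreducible $f$ in an extension of a given differential field $K$. Order the variables $\pa_1^a\pa_2^bu_j$ lexicographically by $(a+b,j,a)$. Let $w$ be the highest variable in $f$ and $s=\pa f/\pa w$. Then $f$ does not divide $s$. For $\theta\neq1$, the polynomial $\theta f-s\,\theta w$ involves only variables lower than $\theta w$. So, once $s$ is inverted, the equations $\theta f=0$, $\theta\ne1$, just eliminate the variables $\theta w$ one after another. Let $K_0$ be the polynomial ring in the remaining variables. The factor of $K\{u\}[s^{-1}]$ by the differential ideal generated by $f$ is then the domain $(K_0/(f))[s^{-1}]$. Its field of fractions is the required extension.
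\end{proof}

For a differential ring $V$ and $e\geq1$ put
$$V_e=V((h^{1/e})),\qquad V_e^+=V[[h^{1/e}]],\qquad \Delta(V)=\bigcup_{e\geq1}V_e .$$
Let the derivations act on coefficients. We give these sets the multiplication
$$a*b=\sum_{n\geq0}\frac{h^n}{n!}(\pa_1^na)(\pa_2^nb).$$
It is associative, as both $(a*b)*c$ and $a*(b*c)$ are equal to
$$\sum_{i,j,l\geq 0}\frac{h^{i+j+l}}{i!\,j!\,l!}(\pa_1^{i+j}a)(\pa_1^l\pa_2^ib)(\pa_2^{j+l}c).$$
From now on series are multiplied in this way and the star is omitted. Constants and powers of $h$ are central, and multiplication by them is the ordinary one.

Suppose $V$ is a field. Write the lowest term of a nonzero series $a$ as $\ell(a)h^{\nu(a)}$, and put $\nu(0)=\infty$. Then $\nu(ab)=\nu(a)+\nu(b)$, and $\ell(ab)=\ell(a)\ell(b)$ in $V$. Geometric series show that each $V_e$ is a division ring, hence so is $\Delta(V)$.

The maps $\nu$ and $\ell$ are homomorphisms to abelian groups. The Dieudonn\'e determinant \cite{Di} therefore extends them to homomorphisms on $GL_n(\Delta(V))$. These take the same values on a triangular matrix as on the product of its diagonal entries. They are compatible with embeddings of differential fields, and $\nu(A)\in\frac1e\mathbb{Z}$ if $A$ is over $V_e$. They are not changed by row operations, by which we mean adding a left multiple of one row to another.

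Let $A$ be a matrix over $V_e^+$ which is invertible over $V_e$, and let $\ov A$ be its coefficient of $h^0$. Of any two elements of $V_e^+$, one is a left multiple of the other. So $A$ can be made triangular by row operations over $V_e^+$, which shows that
\begin{equation}\label{reduction}
\nu(A)\geq0;\qquad\mbox{if }\det\ov A\ne0,\mbox{ then }\nu(A)=0\mbox{ and }\ell(A)=\det\ov A .
\end{equation}

In the rest of this section $K$ is the field from Lemma \ref{zeros}, $\Delta=\Delta(K)$, and $K'$ is the field of fractions of $K\{u\}$. The next lemma is the analogue of the regularity theorem of \cite{SK}.

\begin{lemma}\label{regular}
If a matrix $A$ over $\Delta(K\{u\})$ is invertible over $\Delta(K')$, then $\ell(A)\in K\{u\}$.
\end{lemma}
\begin{proof}
The factorial ring $K\{u\}$ is the intersection of its localizations at nonzero principal prime ideals. Let $V$ be one of them. It is a discrete valuation ring, stable under $\pa_1,\pa_2$, and it suffices to show that $\ell(A)\in V$.

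After multiplying by a power of $h$, we may assume that $A$ is over $V_e^+$. If $\det\ov A=0$, the rows of $\ov A$ satisfy a linear relation with coefficients in $V$, one of which is $1$. So row operations over $V_e^+$ make one row of $A$ divisible by $h^{1/e}$. Divide that row by $h^{1/e}$. The new matrix is over $V_e^+$, has the same $\ell$, and has $\nu$ smaller by $1/e$. By (\ref{reduction}) this can be done only finitely many times. At the end $\ell(A)=\det\ov A\in V$.
\end{proof}

We can now attach a Newton polygon to a linear matrix and a point.

\begin{lemma}\label{polygon}
Let $L$ be a linear matrix over $\Delta$ and $A=I-L$. Let $y\in\Delta^m$ be such that $A(y)$ is invertible, and let $e$ be least such that $L$ and $y$ are defined over $K_e$. There are $\ga_j(y)\in\frac1e\mathbb{Z}\cup\{\infty\}$, $j\geq0$, almost all infinite, such that:
\begin{enumerate}
\item $\ga_0(y)=\nu(A(y))$.
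\item For every $s\in\Q$, the matrix $A(y+h^su)$ is invertible over $\Delta(K')$ and
$$\nu(A(y+h^su))=\min_j\,(\ga_j(y)+js).$$
The polynomial $f_{y,s}=\ell(A(y+h^su))\in K\{u\}$ has a nonzero homogeneous component of degree $j$ iff this minimum is attained at $j$.
\item If $y=0$ and $\ga_j(0)=\infty$ for all $j\geq1$, then $L(z)$ is nilpotent for all $z\in\Delta^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda$ be a central indeterminate. By the Euclidean algorithm, row operations over $K'_e[\lambda]$ make $A(y)-\lambda L(u)$ triangular. Let $g=\sum_jg_j\lambda^j$ be the product of the diagonal entries, and put $\ga_j(y)=\nu(g_j)$.

Let $K''$ be a differential field containing $K'$ and let $\mu$ be central in $\Delta(K'')$. Substituting $\mu$ for $\lambda$, we see that $A(y+\mu u)$ is invertible iff $g(\mu)\ne0$. In that case the matrix has the same $\nu$ and $\ell$ as $g(\mu)$. The choice $\mu=0$ gives (1).

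(2). Take $K''=K'(c)$, with $c$ a transcendental constant, and $\mu=ch^s$. Let $J$ be the set of indices at which the minimum is attained. Then $\nu(g(\mu))$ is that minimum and $\ell(g(\mu))=\sum_{j\in J}\ell(g_j)c^j$. The differential $K$-embedding $K'\to K''$ given by $u\mapsto cu$ carries $A(y+h^su)$ to $A(y+\mu u)$. Hence the former matrix is invertible, its $\nu$ is as stated, and
$$f_{y,s}(cu)=\sum_{j\in J}\ell(g_j)c^j .$$
By Lemma \ref{regular}, $f_{y,s}$ is a polynomial. Its nonzero homogeneous components are therefore the $\ell(g_j)$, $j\in J$.

(3). Here $g$ has degree zero, so $I-\lambda L(u)$ is invertible over $K'_e[\lambda]$. Its inverse is the power series $\sum_j\lambda^jL(u)^j$, so $L(u)$ is nilpotent. Multiplying $z$ by a power of $h$ and replacing $e$ by a multiple, we may assume that $z$ is over $K_e^+$. Substitute $\theta z_j$ for $\theta u_j$ in all coefficients, using the ordinary product of series. This is a continuous map $K\{u\}_e\to K_e$ which fixes $K_e$ and preserves sums, ordinary products and derivations. So it preserves the product $*$, and $L(z)$ is nilpotent.
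\end{proof}

\begin{prop}\label{E}
The division ring $\Delta$ has property {\rm(E)}. Its center contains $k$, and $\Delta$ is infinite dimensional over its center.
\end{prop}
\begin{proof}
The elements of $k$ are constants, hence central. The commutator of $\xi_1$ and $\xi_2$ is the nonzero central element $h$. Taking traces excludes this in a finite dimensional algebra of characteristic zero.

Suppose (E) fails for $L$, and put $A=I-L$. Then Lemma \ref{polygon} applies at every point. We construct points $y_0,y_1,\ldots\in\Delta^m$ such that, for each $i$, some $\ga_j(y_i)$ with $j\geq1$ is finite. By Lemma \ref{polygon}(3) we can take $y_0=0$. Given $y_i$, put
$$\nu_i=\ga_0(y_i),\qquad s_i=\max_{j\geq1}\frac{\ga_0(y_i)-\ga_j(y_i)}{j},\qquad f_i=f_{y_i,s_i},\qquad d_i=\deg f_i .$$
The minimum of $\ga_j(y_i)+js_i$ equals $\nu_i$. It is attained at $j=0$ and at some $j\geq1$. Thus $f_i(0)\ne0$ and $d_i\geq1$. Choose a zero $c_i\in K^m$ of $f_i$ and set
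$$y_{i+1}=y_i+h^{s_i}c_i .$$

The differential automorphism $u\mapsto c_i+u$ of $K'$ carries $A(y_i+h^{s_i}u)$ to $A(y_{i+1}+h^{s_i}u)$. So the latter matrix has $\nu$ equal to $\nu_i$ and $\ell$ equal to $f_i(c_i+u)$. Let $r_i$ be the lowest degree of a nonzero homogeneous component of $f_i(c_i+u)$. Then $1\leq r_i\leq d_i$, and Lemma \ref{polygon}(2) gives
\begin{equation}\label{step}
\ga_j(y_{i+1})+js_i\geq\nu_i\qquad\mbox{for all }j,
\end{equation}
with equality for $j=r_i$ and strict inequality for $j=0$. In particular $\ga_{r_i}(y_{i+1})$ is finite, so the construction continues, and $s_{i+1}>s_i$.

Adding $j(s_{i+1}-s_i)$ to (\ref{step}) shows that the minimum of $\ga_j(y_{i+1})+js_{i+1}$ is not attained at any $j>r_i$. It is attained at $j=d_{i+1}\geq1$. Hence
\begin{equation}\label{progress}
d_{i+1}\leq r_i\leq d_i,\qquad \nu_{i+1}\geq\nu_i+(s_{i+1}-s_i).
\end{equation}

Consequently there are $i_0$ and $d\geq 1$ such that $d_i=r_i=d$ for all $i\geq i_0$. For these $i$ the polynomial $f_i(c_i+u)$ is homogeneous of degree $d$, so
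$$f_i(\rho c_i)=(1-\rho)^df_i(0)\qquad\mbox{for all }\rho\in\Q .$$
The coefficient of $\rho$ is $-d\,f_i(0)\neq0$. Thus $f_i$ has a nonzero component of degree one, which means that $s_i=\ga_0(y_i)-\ga_1(y_i)$.

Choose $e$ such that $L$ and $y_{i_0}$ are over $K_e$. By induction, $s_i\in\frac1e\mathbb{Z}$ and $y_i\in K_e^m$ for all $i\geq i_0$. Therefore $s_i\to\infty$, and the $y_i$ converge to some $y\in K_e^m$. By (\ref{progress}), $\nu(A(y_i))=\nu_i\to\infty$. But $A(y)$ is invertible and $A(y)^{-1}A(y_i)\to I$. So, by (\ref{reduction}), $\nu_i=\nu(A(y))$ for large $i$. This is a contradiction.
\end{proof}

\section{\bf\normalsize INTERSECTIONS OF LOCAL RINGS}\label{local}

From now on $Z$ is the center of $\Delta$, and algebras are $Z$-algebras. We will use only that $\Delta$ has property (E) and that $Z$ and $\dim_Z\Delta$ are infinite. The characteristic plays no further role.

For a set $X$, let $U(X)$ be the universal field of fractions of $\Delta_Z\langle X\rangle$. In particular $U(\emptyset)=\Delta$. In this section $X$ and $T$ are disjoint sets, $D=U(X)$, $P=D_Z\langle T\rangle$, and $U$ is the universal field of fractions of $P$. The first two parts of the next lemma are standard, cf.\ \cite[Chapter 6]{C1}.

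\begin{lemma}\label{points}
\begin{enumerate}
\item The algebras $U$ and $U(X\cup T)$ are isomorphic.
\item The algebra $U$ embeds in an ultrapower $\Delta^*$ of $\Delta$.
\item If a square matrix over $P$ becomes invertible under every homomorphism from $P$ to a division ring, then it is invertible over $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P'=\Delta_Z\langle X\cup T\rangle$.

(1). The ring $\Delta_Z\langle X\rangle$ is a retract of $P'$, so its full matrices stay full over $P'$. This gives a homomorphism $D\to U(X\cup T)$. Hence the inclusion of $P'$ in $U(X\cup T)$ factors through the natural map $P'\to P$. It follows that full matrices over $P'$ stay full over $P$, so they become invertible over $U$. We obtain a homomorphism $U(X\cup T)\to U$. It is onto, as $\Delta$, $X$ and $T$ generate $U$ as a division ring.

(2). For a full matrix $A$ over $P'$, let $\Omega_A$ be the set of points of $\Delta^{X\cup T}$ at which $A$ is invertible. These sets are nonempty by Theorem \ref{Cohn}(5), and $\Omega_A\cap\Omega_B=\Omega_{A\oplus B}$. Take an ultrafilter containing all of them. Evaluation maps $P'$ to the corresponding ultrapower and inverts all full matrices. So it extends to $U(X\cup T)$.

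(3). Neither the hypothesis nor the conclusion is affected by replacing the matrix $A$ with $A\oplus I$, or by elementary operations on rows and columns. Such operations transform
$$\begin{pmatrix}f+ab&0\\0&1\end{pmatrix}\quad\mbox{into}\quad\begin{pmatrix}f&a\\-b&1\end{pmatrix}.$$
Repeating this step (Higman's linearization), we may assume that all entries of $A$ have degree at most one. By hypothesis $A(0)$ is invertible over $D$, so we may assume that $A=I-L$, where $L$ is a linear matrix over $D\subseteq U\subseteq\Delta^*$.

Every substitution from $\Delta^*$ makes $A$ invertible. As $\Delta^*$ has property (E), every such substitution makes $L$ nilpotent. One of these substitutions is the inclusion $P\subseteq\Delta^*$. Thus $L$ is nilpotent over $P$, and $A$ is invertible.
\end{proof}

\begin{definition}
A subalgebra of a division algebra is \emph{closed} if it is an intersection of local subalgebras of that division algebra.
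\end{definition}

With $W$ as in (\ref{grading}), for a subalgebra $O$ of $D$ we put
$$P(O)=O\oplus WO\oplus W^2O\oplus\cdots\subseteq P .$$
This is a subalgebra, since $OW\subseteq W$.

\begin{theorem}\label{closed}
If $O$ is a local subalgebra of $D$, then $P(O)$ is closed in $U$.
\end{theorem}
\begin{proof}
We first show that $P$ is closed. For a homomorphism $\om$ from $P$ to a division ring, let $P_\om\subseteq U$ be the set of all elements $pB^{-1}q$ with $\om(B)$ invertible. It contains $P$. It is a subalgebra because
\begin{equation}\label{blocks}
\begin{split}
pB^{-1}q+p'B'^{-1}q'&=\begin{pmatrix}p&p'\end{pmatrix}\begin{pmatrix}B&0\\0&B'\end{pmatrix}^{-1}\begin{pmatrix}q\\q'\end{pmatrix},\\
pB^{-1}q\cdot p'B'^{-1}q'&=\begin{pmatrix}p&0\end{pmatrix}\begin{pmatrix}B&-qp'\\0&B'\end{pmatrix}^{-1}\begin{pmatrix}0\\q'\end{pmatrix}.
\end{split}
\end{equation}

Let $d=pB^{-1}q$ with $\om(B)$ invertible, and put $C=\left(\begin{smallmatrix}B&q\\p&0\end{smallmatrix}\right)$. If $\om(p)\om(B)^{-1}\om(q)\ne0$, then $\om(C)$ is invertible. So $C$ is full and $d\ne0$. The last diagonal entry of $C^{-1}$ is $-d^{-1}$, hence $d$ is a unit of $P_\om$. If $\om(p)\om(B)^{-1}\om(q)=0$, the same argument applies to the representation of $1-d$ given by (\ref{blocks}). Thus $P_\om$ is local.

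Suppose $d$ lies in every $P_\om$, and write $d=pA^{-1}q$ as in Lemma \ref{denominator}. Then $\om(A)$ is invertible for every $\om$. By Lemma \ref{points}(3), $A$ is invertible over $P$, so $d\in P$. Therefore $P=\bigcap_\om P_\om$ is closed.

Now let $\om\colon P\to D$ be the map taking the constant term, and let $\widehat P=\prod_jW^jD$ be the power series ring. If $\om(B)$ is invertible, then $B$ is invertible over $\widehat P$. We claim that computing $pB^{-1}q$ in $\widehat P$ defines a homomorphism $\varepsilon\colon P_\om\to\widehat P$. In view of (\ref{blocks}), it suffices to check that an expression which is zero in $U$ is zero in $\widehat P$.

For such an expression the matrix $C$ is not full. So $B=GH$, $q=Gq_1$, $p=p_1H$ and $p_1q_1=0$, for square matrices $G,H$, a row $p_1$ and a column $q_1$ over $P$. Both $\om(G)$ and $\om(H)$ are invertible, so $G$ and $H$ are invertible over $\widehat P$. There $pB^{-1}q=p_1q_1=0$, which proves the claim.

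Let $\widehat P(O)=\prod_jW^jO$ and $O'=\varepsilon^{-1}(\widehat P(O))$. Suppose that $d\in O'$ and that the constant term of $\varepsilon(d)$ is a unit of $O$. Then $d$ is a unit of $P_\om$, as shown above, and $\varepsilon(d)^{-1}\in\widehat P(O)$ by the geometric series. So $d$ is a unit of $O'$. Since $O$ is local, this applies to $d$ or to $1-d$, for every $d\in O'$. Hence $O'$ is local, and $P(O)=P\cap O'$ is closed.
\end{proof}

\section{\bf\normalsize RIGHT QUASI-DUO RINGS WHICH ARE LEFT PRIMITIVE}\label{construction}

We begin with a single step of the construction. Let $R$ be a closed subalgebra of $D=U(X)$. Let $T$ consist of new indeterminates $t_{x,z}$, one for each pair of nonzero elements $x,z\in R$ with $Rx+Rz=R$. We keep the notation $P$, $W$ and $U$ of Section \ref{local}.

\begin{prop}\label{gluing}
There is a closed subalgebra $S$ of $U$, with $R\subseteq S\subseteq P$, such that:
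\begin{enumerate}
\item If $x,z\in R$ and $Rx+Rz=R$, then $xS+zS=S$.
\item The leading form of any element of $S$ of degree $j$ lies in $W^jR$. In particular, $S\cap D=R$.
\item $Dt_{1,1}\subseteq S$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $O$ run over the local subalgebras of $D$ containing $R$. Their intersection is $R$. For each $O$ define an automorphism $\alpha_O$ of $P$, fixing $D$ pointwise, by
$$\alpha_O(t_{x,z})=\begin{cases}t_{x,z}&\mbox{if $z$ is a unit of $O$},\\ t_{x,z}-1&\mbox{otherwise}.\end{cases}$$
By Theorem \ref{Cohn}(4), it extends to an automorphism of $U$. Put
$$S=\bigcap_O\alpha_O(P(O)).$$
Then $R\subseteq S\subseteq P$, and $S$ is closed in $U$ by Theorem \ref{closed}.

(1). If one of $x,z$ is zero, the other is a unit of the domain $R$. Otherwise let $t=t_{x,z}$ and
$$u=x^{-1}t,\qquad v=z^{-1}(1-t).$$
Then $xu+zv=1$, so it is enough to show that $u,v\in\alpha_O(O+W)$ for every $O$. If $z$ is a unit of $O$, then $u$ and $v$ lie in $O+W$ and are fixed by $\alpha_O$. If not, then $x$ is a unit of $O$, because $O$ is local and $Ox+Oz=O$. In this case
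$$u=\alpha_O(x^{-1}+x^{-1}t),\qquad v=\alpha_O(-z^{-1}t).$$

(2). The maps $\alpha_O$ preserve degrees and leading forms. So the leading form in question lies in $\bigcap_OW^jO$. Choosing a $Z$-basis of $W^{\otimes j}$ and using (\ref{grading}), we see that this intersection is $W^jR$.

(3). Every $\alpha_O$ fixes $Dt_{1,1}$, and $Dt_{1,1}\subseteq W\subseteq P(O)$.
\end{proof}

The second property is what preserves left ideals.

\begin{lemma}\label{left}
Let $S$ be as in Proposition \ref{gluing} and $t=t_{1,1}$.
\begin{enumerate}
\item Suppose that $a_1,\ldots,a_n\in R$, $n\geq0$, are left linearly independent over $R$ and generate a proper left ideal of $R$. Then $a_1,\ldots,a_n,1-t$ are left linearly independent over $S$ and generate a proper left ideal of $S$.
\item Suppose that a subring $F$ of $R$ is a free algebra over a field and that $R$ is a free right $F$-module. Then $S/R$ is a free right $F$-module.
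\end{enumerate}
\end{lemma}
\begin{proof}
(1). Put $N=\sum_iRa_i$. Consider $w=\sum_is_ia_i$, with $s_i\in S$ not all zero, and let $j$ be the largest of their degrees. The components $s_i'$ of degree $j$ lie in $W^jR\simeq W^{\otimes j}\otimes R$. The map $R^n\to N$, $(r_i)\mapsto\sum_ir_ia_i$, is injective, and it stays injective after tensoring with $W^{\otimes j}$. Hence $\sum_is_i'a_i\neq0$. So the $a_i$ are independent over $S$, and an element of $SN$ of degree $j$ has its leading form in $W^jN$. In particular $1\notin SN$.

It remains to exclude an equality $w+s(1-t)=c$, where $w\in SN$, $0\ne s\in S$ and $c\in\{0,1\}$. Let $s'$ be the leading form of $s$. Such an equality forces $w$ to have leading form $s't$, which is a nonzero element of $W^j$ for some $j\geq1$. But $Z\cap N=0$, so
$$W^j\cap W^jN\simeq W^{\otimes j}\otimes(Z\cap N)=0 .$$
This is a contradiction.

(2). Let $S_j$ consist of the elements of $S$ of degree at most $j$, so that $S_0=R$. Taking leading forms embeds the right $F$-module $S_j/S_{j-1}$ in the free module $W^{\otimes j}\otimes R$. By Theorem \ref{Cohn}(1), applied to $F$, each $S_j/S_{j-1}$ is free. Hence so is $S/R$.
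\end{proof}

Iterating the step gives our main result.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero, $X$ a set and $F=k\langle X\rangle$. There is a $k$-algebra $R\supseteq F$ such that:
\begin{enumerate}
\item $R$ is a right quasi-duo, right Ore domain.
\item $R$ is left primitive and is not a division ring. In particular, $R$ is not left quasi-duo.
\item $R$ is a free right $F$-module, with a basis containing $1$. In particular, every left $F$-module $M$ embeds in $R\otimes_FM$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Delta$ be given by Proposition \ref{E} and put $D_0=U(X)$. Let $R_0$ be the subalgebra of $\Delta_Z\langle X\rangle$ generated by $W_0=\bigoplus_{x\in X}\Delta x$. It is closed in $D_0$, by Theorem \ref{closed} applied to $D=\Delta$, the set of indeterminates $X$, and $O=Z$.

By (\ref{grading}), $R_0$ is the free $Z$-algebra on a basis of $W_0$, which we choose to contain $X$. Thus $R_0$ has a right $F$-basis containing $1$. To obtain one, multiply a $k$-basis of $Z$ containing $1$ by all words, including the empty one, which do not end in a letter from $X$.

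Proposition \ref{gluing} can be applied repeatedly, thanks to Lemma \ref{points}(1). We obtain division algebras $D_0\subseteq D_1\subseteq\cdots$ and algebras $R_0\subseteq R_1\subseteq\cdots$, with $R_n$ closed in $D_n$, where $R_{n+1}$ is the algebra $S$ built from $R_n$. Let $t_n\in R_{n+1}$ be the element $t_{1,1}$ of that step, and put
$$R=\bigcup_{n\geq0}R_n .$$
This is a domain. By Proposition \ref{gluing}(3),
\begin{equation}\label{multiple}
0\neq t_n=x(x^{-1}t_n)\in xR\qquad\mbox{for every }0\ne x\in R_n .
\end{equation}

(1). By (\ref{multiple}), $R$ is right Ore. If $Rx+Rz=R$, then $x,z\in R_n$ and $R_nx+R_nz=R_n$ for some $n$. So $xR_{n+1}+zR_{n+1}=R_{n+1}$, and Lemma \ref{criterion} shows that $R$ is right quasi-duo.

(2). Apply Lemma \ref{left}(1) inductively, starting with the empty family. For every $n$, the elements $1-t_0,\ldots,1-t_n$ are left linearly independent over $R_{n+1}$ and generate a proper left ideal of $R_{n+1}$. Hence some maximal left ideal $N$ of $R$ contains all the elements $1-t_n$.

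Then $N\ne0$, and $N$ contains no $t_n$. By (\ref{multiple}), $N$ contains no nonzero right ideal of $R$. So the simple left module $R/N$ is faithful, $R$ is not a division ring, and $N$ is not two-sided.

(3). By Lemma \ref{left}(2), a right $F$-basis of $R_n$ extends to one of $R_{n+1}$. Take the union of these bases.
\end{proof}

\begin{corollary}
There is a countable right quasi-duo domain which is left primitive but not right primitive.
\end{corollary}
\begin{proof}
Let $R'$ be a countable elementary subring of $R$ containing all $t_n$. The hypothesis of Lemma \ref{criterion} is first order, so $R'$ is right quasi-duo. By (\ref{multiple}), every nonzero right ideal of $R'$ contains some $t_n$. As in the proof of Theorem \ref{main}(2), $R'$ is left primitive and is not a division ring. Finally, a right primitive, right quasi-duo ring is a division ring.
\end{proof}

The asymmetry can already be seen on two free generators.

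\begin{example}
Let $X=\{a,b\}$. Clearly $aR+(1-ab)R=R$. Let $a$ and $b$ act on $k^2$ as the matrix units $E_{12}$ and $E_{21}$. Both $a$ and $1-ab$ kill the first basis vector, which stays nonzero in $R\otimes_Fk^2$. Hence $Ra+R(1-ab)\ne R$, and no maximal left ideal containing these two elements is two-sided.
\end{example}

It was noted in \cite{BO} that the symmetry question was also open for skew polynomial rings.

\begin{example}
Let $B=R\times\Q$ and define $\sigma\colon B\to B$ by $\sigma(r,q)=(q,q)$. In the Ore extension $B[x;\sigma]$, where $xc=\sigma(c)x$ for $c\in B$, the set $I=\bigoplus_{i\geq1}(R\times0)x^i$ is an ideal with $I^2=0$. So $I$ lies in every maximal one-sided ideal. Since $B[x;\sigma]/I\simeq R\times\Q[x]$, the ring $B[x;\sigma]$ is right but not left quasi-duo.
\end{example}

Our method adjoins no new elements of a division ring already constructed: $R\cap D_n=R_n$ for all $n$. For distinct $a,b\in X$ we thus have $a^{-1}ba\notin R$, and $R$ is not right duo. The construction therefore leaves the following question undecided.

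\begin{Problem}
Is every right duo ring left quasi-duo? Equivalently, is every left primitive, right duo ring a division ring?
\end{Problem}

\end{document}
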